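\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\M}{\widetilde K_p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\title{Torsion growth of arbitrary elliptic curves over $\Z_p$-extensions of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
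For a number field $K$, let $\M$ denote the compositum of its $\Z_p$-extensions. We prove that $E(\M)_{\tors}=E(K)_{\tors}$ for every quadratic field $K$, every elliptic curve $E/K$ and every $p\geq7$, apart from one conjugate pair of CM curves at $p=7$. This was known for curves defined over $\Q$. For $p=5$ we show that at most four kinds of growth are possible, and that three of them occur. Torsion never grows in the cyclotomic $\Z_p$-extension of a quadratic field when $p\geq5$. For curves over $\Q$, we extend the equality to all number fields of degree below an explicit bound linear in $p$. The bound is optimal for a set of primes of density $511/512$.
\end{abstract}

\section{Introduction}

Fix a number field $K$, a prime $p$ and an elliptic curve $E/K$. Let $\M$ be the compositum of the $\Z_p$-extensions of $K$, and let $K_{\cyc}$ be the cyclotomic one. We ask when
\begin{equation}\label{eq:main}
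 E(\M)_{\tors}=E(K)_{\tors}.
\end{equation}
Xu and Yuan \cite[Theorem~1.1]{XY}, and independently Li \cite{Li}, proved \eqref{eq:main} when $p\geq5$, the field $K$ is quadratic, and $E$ is defined over $\Q$. We first remove the hypothesis on $E$. We then return to rational curves and allow $K$ to have higher degree. Throughout, $C_n$ is the cyclic group of order $n$.

Two CM curves play a special role:
\begin{align*}
 E_5/\Q(i)&:\quad y^2+(1-i)xy-iy=x^3-ix^2, & i^2+1&=0,\\
 E_7/\Q(\rho)&:\quad y^2+2xy+\rho y=x^3+\rho x^2, & \rho^2-\rho+1&=0.
\end{align*}
Either root $i$ or $\rho$ is allowed, so each symbol stands for a conjugate pair.

\begin{theorem}\label{thm:large}
Let $K$ be a quadratic field, $E/K$ any elliptic curve, and $p\geq7$ a prime. Then
\[
 E(\M)_{\tors}=E(K)_{\tors},
\]
unless $p=7$, $K=\Q(\sqrt{-3})$ and $E\simeq E_7$ over $K$. In that case the torsion grows from $C_7$ to $\Q_7/\Z_7$.
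\end{theorem}

At $p=5$ the equality fails for infinitely many curves, but only in a few ways.

\begin{theorem}\label{thm:five}
Let $K$ be a quadratic field, $E/K$ any elliptic curve, and $p=5$. Then $E(K_{\cyc})_{\tors}=E(K)_{\tors}$. If \eqref{eq:main} fails, then $K$ is imaginary and one of the following rows applies, where $h_K$ is the class number.
\begin{center}\upshape
\begin{tabular}{clll}
\toprule
 & $E(K)_{\tors}$ & $E(\widetilde K_5)_{\tors}$ & Necessary condition\\
\midrule
(a) & $0$ & $C_{11}$ & $5\mid h_K$\\
(b) & $C_2$ & $C_{22}$ & $5\mid h_K$\\
(c) & $C_{10}$ & $C_2\oplus\Q_5/\Z_5$ & $K=\Q(i)$ and $E\simeq E_5$\\
(d) & $C_5$ & $C_{25}$ & $5\mid h_K$, or $5$ splits in $K$\\
\bottomrule
\end{tabular}
\end{center}
Rows \textup{(a)}, \textup{(b)} and \textup{(c)} occur. Row \textup{(a)} occurs for infinitely many $j$-invariants over $\Q(\sqrt{-47})$.
\end{theorem}

In particular, \eqref{eq:main} holds for every elliptic curve over a real quadratic field and every $p\geq5$. We have not been able to decide whether row (d) occurs.

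For rational curves, put $S=\{5,7,11,19,43,67,163\}$ and
\[
 \delta(p)=\begin{cases}p-1&\text{if }p\in S,\\ 2(p-1)&\text{if }p\notin S.\end{cases}
\]

\begin{theorem}\label{thm:degree}
Let $p\geq5$ be prime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equality \eqref{eq:main} holds for every $E/\Q$ and every number field $K$ with $[K:\Q]<\delta(p)$.
\item Suppose that $p\in S$, or that $p$ splits in one of the nine imaginary quadratic fields of class number one. Then \eqref{eq:main} fails for some $E/\Q$ and some $K$ of degree $\delta(p)$.
\end{enumerate}
\end{theorem}

The primes in (ii) have density $511/512$. The case $[K:\Q]=2$ of (i) is the theorem of Xu--Yuan and Li. Their statement thus remains true for all cubic fields and becomes false for quartic fields.

\paragraph{Relation to earlier work}
The case $K=\Q$ is due to Chou, Daniels, Krijan and Najman \cite{CDKN}. Avc{\i} considered rational curves with $p>5$ over quadratic fields \cite{Avci} and over other number fields \cite{Avci2}. The papers \cite{XY,Li} also study $p=2,3$, which we do not. The proof in \cite{XY} uses the action of the absolute Galois group of $\Q$ on the torsion points. No such action exists for a general $E/K$.

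Instead, we show that growth away from $p$ produces an isogeny with unramified character. This is a special case of Momose's type~1 \cite{Momose}, and we treat it by the formal immersion method of Mazur and Kamienny \cite{Mazur78,Kamienny}. Banwait and Derickx \cite{BD} determined the prime degrees of all type~1 isogenies over quadratic fields. Their list would reduce Theorem~\ref{thm:unramified} to excluding $q=43$, but we give a direct proof. The infinite torsion on CM curves comes from the classical towers used by Coates and Wiles \cite{CW}. The idea of obtaining unramified quintic extensions from an isogeny such as $X_1(11)\to X_0(11)$ is Mestre's \cite{Mestre}.

\section{Torsion characters and reduction}\label{sec:characters}

Let $G_K$ be the absolute Galois group of $K$, and let $\chi$ be the cyclotomic character to the modulus in use. The extension $\M/K$ is pro-$p$ and unramified outside $p$, and $\M=K_{\cyc}$ if $K$ is real quadratic \cite[Chapter~13]{Washington}. For quadratic $K$, a bar denotes conjugation over $\Q$.

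By Kamienny, Kenku and Momose \cite{Kamienny,KM}, the torsion group of an elliptic curve over a quadratic field is one of
\begin{equation}\label{eq:KKM}
 C_n\ (n\leq18,\ n\neq17),\quad C_2\oplus C_{2n}\ (n\leq6),\quad C_3\oplus C_{3n}\ (n\leq2),\quad C_4^2.
\end{equation}
By Mazur and Kenku \cite{Mazur77,Mazur78,Kenku}, a rational point of prime order has order at most $7$, and the degree $n$ of a rational cyclic isogeny satisfies
\begin{equation}\label{eq:isogenies}
 n\leq19\quad\text{or}\quad n\in\{21,25,27,37,43,67,163\}.
\end{equation}

Let $N$ be a power of a prime $q\geq5$. We call a point $P$ of order $N$ \emph{stable} if $\langle P\rangle$ is $G_K$-stable. Its \emph{character} is the resulting homomorphism $\psi:G_K\to(\Z/N\Z)^\times$.

\begin{lemma}[Growth characters]\label{lem:growth}
Let $p\geq5$ and $[K:\Q]<2(p-1)$. Suppose that $E(\M)[q^\infty]\neq E(K)[q^\infty]$ for a prime $q$.
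\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q\neq p$, then $q\equiv1\pmod p$ and $E(\M)[q]\simeq C_q$. The character of this group is nontrivial, of $p$-power order, and everywhere unramified.
\item If $q=p$, then $E(K)[p]\neq0$. If also $\mu_p\not\subset K$, then $E(\M)[p]\simeq C_p$, and $E(\M)$ contains a stable point $P$ of order $p^2$. Its character is trivial modulo $p$ and unramified outside $p$. The curve $E'=E/\langle pP\rangle$ satisfies
\[
 E'[p]=\langle P'\rangle\oplus\mu_p,\qquad E'/\mu_p\simeq E,
\]
where the image $P'$ of $P$ is $K$-rational.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The automorphisms of a finite abelian $q$-group that fix its $q$-torsion form a $q$-group. Hence $\Gal(\M/K)$ acts nontrivially on $E(\M)[q]$. This gives $p\mid q^2-1$, and so $q-1\geq2(p-1)>[K:\Q]$. Since $\M/K$ is unramified above $q$, we get $\mu_q\not\subset\M$. By the Weil pairing, $E(\M)[q]$ is cyclic.

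Its character $\psi$ is nontrivial, of $p$-power order, and unramified outside $p$. Over $K(E[3])$, whose degree over $K$ divides $48$, the curve is semistable above $p$, so inertia there acts unipotently on $E[q]$. Thus $\psi^{48}$ is unramified above $p$, and so is $\psi$.

(ii) A $p$-group acting on a nonzero $\F_p$-space fixes a nonzero vector. This proves the first assertion. If $\mu_p\not\subset K$, then $\mu_p\not\subset\M$, so each $E(\M)[p^n]$ is cyclic. Growth then requires a point $P$ of order $p^2$, and $pP\in E(K)$. The subgroup $\mu_p$ of $E'$ is $E[p]/\langle pP\rangle$.
\end{proof}

Let $P$ be stable of order $N=q^n$, and suppose that $\psi$ is unramified at a prime $\fl\nmid q$ of norm $|\fl|$. Inertia at $\fl$ fixes a point of order $q\geq5$, so $E$ is semistable at $\fl$. Let $a_\fl$ be the trace of a Frobenius element on the Tate modules prime to $\fl$. For good reduction, $|a_\fl|\leq2\sqrt{|\fl|}$. For split and nonsplit multiplicative reduction, $a_\fl=|\fl|+1$ and $a_\fl=-|\fl|-1$, respectively. We have
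\begin{equation}\label{eq:trace}
 a_\fl\equiv\psi(\fl)+|\fl|\,\psi(\fl)^{-1}\pmod N.
\end{equation}
If $E(K)$ has a subgroup of order $m$ prime to $\fl$, then $m$ divides $\det(1-\mathrm{Frob}_\fl)$, that is,
\begin{equation}\label{eq:trace-m}
 a_\fl\equiv|\fl|+1\pmod m.
\end{equation}

From here until Section~\ref{sec:degree}, $K$ is quadratic. Let $\psi^+$ be the composite of $\psi$ with the transfer from $G_\Q$ to $G_K^{\mathrm{ab}}$. If $\psi$ is unramified above $\ell$, then $\psi^+$ is unramified at $\ell$ and $\psi^+(\ell)=\psi(\ell\mathcal O_K)$. In particular, $\psi^+=1$ if $\psi$ is everywhere unramified.

Let $\ell$ be a prime with $q\nmid\ell(\ell^2-1)$. We call $(E,P)$ \emph{cuspidal at $\ell$} if, at each $\fl\mid\ell$, the character $\psi$ is unramified, $\psi(\fl)=1$, and $E$ has split multiplicative reduction. In that case $P\in E(K_\fl)$ and $\mu_q\not\subset K_\fl$. So the Tate parameter of $E$ is $t^N$ for a unique $t\in K_\fl^\times$, and $t$ generates $\langle P\rangle$. The point
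\[
 x_P=\bigl(E/\langle P\rangle,\ E[N]/\langle P\rangle\bigr)\in X_0(N)(K)
\]
then reduces to the cusp $\infty$ at $\fl$, and the standard parameter at $\infty$ takes the value $t$ there. The two embeddings $K\to\overline\Q_\ell$ give two nonzero values $t_1,t_2$, which we call the \emph{parameters} of $(E,P)$. We also write $t$ for the variable $e^{2\pi i\tau}$ in Fourier expansions.

\begin{lemma}[Local test]\label{lem:test}
Suppose that $q\nmid\ell(\ell^2-1)$, that $\psi$ has odd order and is unramified above $\ell$, and that $\psi^+(\ell)=1$. Suppose that $(E,P)$ is not cuspidal at $\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\fl$ is the only prime above $\ell$, then $|\fl|+1-a_\fl$ is a positive multiple of $N$. In particular, $N\leq2(\ell^2+1)$.
\item If $\ell$ splits, with traces $a$ and $b$ at the two primes, then
\[
 R_\ell(a,b)=(\ell^2-1)^2+\ell(a-b)^2-(\ell-1)^2ab
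\]
is a positive multiple of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $\psi(\fl)^2=1$, so $\psi(\fl)=1$. Now apply \eqref{eq:trace}.

In (ii), $\psi$ takes values $u$ and $u^{-1}$ at the two primes. By \eqref{eq:trace},
\[
 \ell b-a\equiv(\ell^2-1)u,\qquad \ell a-b\equiv(\ell^2-1)u^{-1}\pmod N.
\]
Multiplying gives $N\mid R_\ell(a,b)$. Since $|a|,|b|\leq\ell+1$, the integer $R_\ell(a,b)$ is positive unless $a=b=\pm(\ell+1)$. In that case $u=\pm1$ with the same sign. The sign is $+$ because $u$ has odd order, and then $(E,P)$ is cuspidal.
\end{proof}

Table~\ref{tab:R} lists the positive values of $R_3(a,b)=64+4(a-b)^2-(a+b)^2$.

\begin{table}[htbp]
\centering
\caption{Positive values of $R_3(a,b)$ for $|a|,|b|\leq4$.}\label{tab:R}
\begin{tabular}{clclcl}
\toprule
$|a-b|$ & Values & $|a-b|$ & Values & $|a-b|$ & Values\\
\midrule
$0$ & $28,48,60,64$ & $3$ & $75,91,99$ & $6$ & $204,208$\\
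$1$ & $19,43,59,67$ & $4$ & $112,124,128$ & $7$ & $259$\\
$2$ & $44,64,76,80$ & $5$ & $155,163$ & $8$ & $320$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:rank-zero}
Let $X/\Q$ be a nonhyperelliptic modular curve of genus at least $3$ whose Jacobian has finitely many rational points. Let $\ell$ be an odd prime not dividing the level. If $x\in X(K)$ has the same reduction as a rational cusp at each prime above $\ell$, then $x$ is a cusp.
\end{lemma}
\begin{proof}
The divisor $x+\bar x$ has the same reduction as a sum $D$ of two rational cusps. Reduction at $\ell$ is injective on the rational torsion of the Jacobian, so $x+\bar x\sim D$. As $X$ is not hyperelliptic, $x+\bar x=D$.
\end{proof}

\section{Torsion of order prime to \texorpdfstring{$p$}{p}}\label{sec:coprime}

\begin{theorem}[Unramified characters]\label{thm:unramified}
Let $p\geq5$, and let $P$ be a stable point of prime order $q$. If its character $\psi$ is nontrivial, everywhere unramified and of $p$-power order, then $(p,q)=(5,11)$.
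\end{theorem}
\begin{proof}
We have $q\equiv1\pmod p$. Assume that $q\neq11$, so that $q\geq23$. Put $\ell=5$ if $q\in\{59,67\}$, and $\ell=3$ otherwise.

\emph{Step 1: $(E,P)$ is cuspidal at $\ell$.}
Suppose not. Since $q>2(\ell^2+1)$, Lemma~\ref{lem:test} shows that $\ell$ splits and that $q$ divides a positive value $R_\ell(a,b)$.

For $\ell=3$, Table~\ref{tab:R} leaves $q\in\{31,37,43,163\}$. The congruence $q\equiv1\pmod p$ removes $37$ and $163$. Let $u^{\pm1}$ be the values of $\psi$ above $3$. If $u=1$, then \eqref{eq:trace} gives $a=b=4$, which is the cuspidal case. So $u$ has order $5$ if $q=31$, and order $7$ if $q=43$. After inverting $u$ if necessary, we may assume that
\[
\begin{array}{lll}
 q=31:& u=2,\ 8,& u+3/u\equiv-12,\ -11;\\
 q=43:& u=11,\ 16,\ 21,& u+3/u\equiv-20,\ -8,\ 15.
\end{array}
\]
None of these residues lies in $[-4,4]$, contrary to \eqref{eq:trace}.

For $\ell=5$, we have $R_5=576+9d^2-4s^2$ with $d=|a-b|$ and $s=|a+b|$. In the range $0\leq d,s\leq12$, the zeros $(d,s)$ modulo $59$ are $(0,12)$ and $(4,11)$. The zeros modulo $67$ are $(0,12)$ and $(5,4)$. Since $d\equiv s\pmod2$, only $(0,12)$ remains, and it gives $R_5=0$. This is again a contradiction.

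\emph{Step 2: two cusp forms.}
Let $J$ be the Eisenstein quotient of $J_0(q)$, let $\T$ be its Hecke algebra, and let $n$ be the numerator of $(q-1)/12$. Note that $p\mid n$. By \cite[Theorem~4 and Proposition~II.9.7]{Mazur77}, the group $J(\Q)$ is finite, and there is a ring homomorphism $\T\to\Z/n\Z$ sending $T_2$ to $3$. We claim that $1$ and $T_2$ are linearly independent in $\T/\ell\T$.

If not, then $T_2\equiv c\pmod{\ell\T}$ for an integer $c$ with $|c|<\ell/2$. The eigenvalues of $T_2$ lie in $[-2\sqrt2,2\sqrt2]$. The ring $\T$ is reduced, so an element whose eigenvalues all have absolute value less than $1$ is zero. For $\ell=5$ this applies to $(T_2-c)/5$. Then $n\mid3-c$, whereas $n$ is $29$ or $11$.

For $\ell=3$ it applies to $(T_2-c)(T_2+2c)/9$, whose eigenvalues have absolute value at most $(6+2\sqrt2)/9<1$. So $n$ divides $(3-c)(3+2c)\in\{4,9,10\}$. It follows that $c=1$, that $n\in\{5,10\}$, and that $q\in\{31,41,61\}$. Moreover, $T_2$ has $1$ or $-2$ as an eigenvalue. But the characteristic polynomials of $T_2$ on $S_2(\Gamma_0(q))$ at these three levels are
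\[
 X^2-X-1,\qquad X^3+X^2-5X-1,\qquad (X+1)(X^3-X^2-3X+1),
\]
and none vanishes at $1$ or $-2$. This proves the claim.

By the duality between $\T$ and cusp forms, there are forms
\[
 f_1=t+O(t^3),\qquad f_2=t^2+O(t^3)
\]
with coefficients in $\Z_{(\ell)}$ whose differentials come from $J$.

\emph{Step 3: the formal immersion.}
The image of $x_P+\bar x_P-2\infty$ in $J(\Q)$ is torsion, so its $\ell$-adic logarithm vanishes. Hence the parameters of $(E,P)$ satisfy
\begin{equation}\label{eq:log}
 \sum_{k\geq1}a_k(f_j)\,\frac{t_1^k+t_2^k}{k}=0\qquad(j=1,2).
\end{equation}
Put $e_1=t_1+t_2$ and $e_2=t_1t_2\neq0$. Both lie in $\ell\Z_\ell$. Let $m\geq1$ be the smaller of their valuations.

The power sum $t_1^k+t_2^k$ is an integral polynomial in $e_1,e_2$ whose monomials have degree at least $k/2$. So the terms of \eqref{eq:log} with $k\geq4$ have valuation at least $m\lceil k/2\rceil-v_\ell(k)>m$. The term with $k=3$ is an integral multiple of $e_1^3/3-e_1e_2$, so it also has valuation greater than $m$. The two equations now give $v_\ell(e_1)>m$ and $v_\ell(e_1^2/2-e_2)>m$. This contradicts the definition of $m$.
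\end{proof}

At level $11$ there is only one cusp form. A second isogenous curve supplies the missing equation.

\begin{lemma}[Two points on $X_0(11)$]\label{lem:eleven}
Let $\ell\in\{3,7\}$. Let $A$ and $A'$ be elliptic curves linked by a $K$-isogeny of prime degree $m\neq\ell$, with stable points $Q$ and $Q'$ of order $11$. Then $(A,Q)$ and $(A',Q')$ are not both cuspidal at $\ell$.
\end{lemma}
\begin{proof}
Suppose that they are, with parameters $t_1,t_2$ and $t_1',t_2'$. Take $\infty$ as the origin of $X_0(11)$. The point $x_Q+\bar x_Q$ lies in $X_0(11)(\Q)\simeq C_5$ and reduces to zero at $\ell$, so it is zero.

The cusp form of level $11$ is $t-2t^2+\cdots$, so the formal logarithm is $t-t^2+\cdots$. Inversion in the formal group is therefore $t\mapsto-tg(t)$, where $g(t)=1-2t+\cdots\in\Z_\ell[[t]]$. Thus
\[
 t_2=-t_1g(t_1),\qquad t_2'=-t_1'g(t_1').
\]

Under each embedding, the Tate parameter of one curve is the $m$-th power of that of the other. The completions of $K$ above $\ell$ do not contain $\mu_{11}$, so $t_j'=t_j^m$ or $t_j=(t_j')^m$. Since $v(t_1)=v(t_2)$ and $v(t_1')=v(t_2')$, the same alternative holds for both $j$. By symmetry we may assume that it is the first. Then
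\[
 (-g(t_1))^m=-g(t_1^m).
\]
For $m=2$ this fails modulo the maximal ideal. For odd $m$ it fails because $g(t_1)^m-1$ has valuation $v(t_1)$, while $g(t_1^m)-1$ has valuation $mv(t_1)$.
\end{proof}

\begin{corollary}\label{cor:121}
No stable point of order $121$ has a character $\psi$ of odd order that is unramified above $3$ and satisfies $\psi^+(3)=1$.
\end{corollary}
\begin{proof}
No entry of Table~\ref{tab:R} is divisible by $121$. So such a pair $(E,P)$ is cuspidal at $3$, by Lemma~\ref{lem:test}. Apply Lemma~\ref{lem:eleven} to $(E,11P)$ and to $E/\langle11P\rangle$ with the image of $P$.
\end{proof}

\begin{proposition}\label{prop:coprime}
Let $p\geq5$, and suppose that the prime-to-$p$ torsion of $E$ grows in $\M/K$. Then $p=5$, the field $K$ is imaginary, and row \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:five} applies. The new points are not defined over $K_{\cyc}$.
\end{proposition}
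\begin{proof}
By Lemma~\ref{lem:growth} and Theorem~\ref{thm:unramified}, $p=5$, and the only prime-to-$5$ part that grows is the $11$-part. The group $E(\widetilde K_5)[11]=\langle P\rangle$ has an unramified character $\psi$ of order $5$. Hence $5\mid h_K$ and $E(K)[11]=0$. As $K_{\cyc}/K$ is totally ramified above $5$, the point $P$ is not defined over $K_{\cyc}$. So $K$ is imaginary. A point of order $121$ over $\widetilde K_5$ would be stable, with a character of $5$-power order having the same kernel as $\psi$. Corollary~\ref{cor:121} excludes it.

It remains to show that $\#E(K)_{\tors}\leq2$. By Lemma~\ref{lem:growth}(ii), this also excludes growth of the $5$-part. Otherwise $E(K)$ has a subgroup of order $m$, where $m$ is $4$ or an odd prime other than $11$. Put $\ell=7$ if $m=3$, and $\ell=3$ otherwise. Then $E$ has a $K$-isogeny of prime degree dividing $m$, and this isogeny preserves cuspidality. By Lemma~\ref{lem:eleven}, $(E,P)$ is not cuspidal at $\ell$.

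If $\ell$ does not split, then $|\fl|+1-a_\fl$ is a positive multiple of $11m$, by Lemma~\ref{lem:test} and \eqref{eq:trace-m}. For $\ell=3$ this number is at most $20$. For $\ell=7$ it lies in $[3,13]\cup[36,64]\cup\{16,100\}$, which contains no multiple of $33$. So $\ell$ splits.

For $\ell=3$, the multiples of $11$ in Table~\ref{tab:R} have $|a-b|\in\{2,3\}$. This is impossible, since $a\equiv b\pmod m$ and $m\geq4$.

For $\ell=7$, \eqref{eq:trace-m} gives $a,b\in\{-4,-1,2,5,8\}$. Let $u^{\pm1}$ be the values of $\psi$ above $7$. If $u\neq1$, we may take $u=3$ or $u=9$. Then $u+7/u\equiv9$ or $0\pmod{11}$, contrary to \eqref{eq:trace}. So $u=1$ and $a=b=8$. Thus $(E,P)$ is cuspidal at $7$, a contradiction.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-primary part for \texorpdfstring{$p\geq7$}{p>=7}}\label{sec:large}

\begin{lemma}[The two CM curves]\label{lem:cm}
The torsion of $E_7$ over $K=\Q(\sqrt{-3})$ is $C_7$, and over $\widetilde K_7$ it is $\Q_7/\Z_7$. The torsion of $E_5$ over $K=\Q(i)$ is $C_{10}$, and over $\widetilde K_5$ it is $C_2\oplus\Q_5/\Z_5$.
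\end{lemma}
\begin{proof}
Both equations are in Tate normal form, and $(0,0)$ has order $p$ on $E_p$. We have $j(E_7)=0$ and $j(E_5)=1728$, so $E_5(K)$ also has a point of order $2$. The discriminants have norms $7^2$ and $5^3$. The list \eqref{eq:KKM} and the Hasse bound above $3$ now give the groups over $K$.

Each curve has CM by $\mathcal O_K$, and $p$ splits in $K$. The $\mathcal O_K$-module $E_p(K)[p]$ therefore equals $E_p[\fp]$ for a prime $\fp\mid p$. So $G_K$ acts on $E_p[\fp^\infty]\simeq\Q_p/\Z_p$ through $1+p\Z_p$. The action is nontrivial, so it cuts out a $\Z_p$-extension. Lemma~\ref{lem:growth}(ii) and Proposition~\ref{prop:coprime} show that nothing else grows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:coprime}, only the $p$-part can grow. Suppose that it does, and take $P$, $\psi$, $E'$ and $P'$ as in Lemma~\ref{lem:growth}(ii). By \eqref{eq:KKM}, $p\in\{7,11,13\}$.

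Let $p=13$. We recall the description of the quadratic points on $X_1(13)$ (see also \cite{BBDN}). This curve has genus $2$, and its Jacobian has $19$ rational points \cite{MT}. Its hyperelliptic involution is the diamond operator $\langle5\rangle$, which groups the six rational cusps into three pairs. The sums of two rational cusps therefore represent the canonical class and $18$ other classes. These exhaust the rational classes of degree $2$. So every noncuspidal $y\in X_1(13)(K)$ satisfies $\bar y=\langle5\rangle y$, and its image on $X_0(13)$ is rational.

Apply this to $(E,13P)$ and $(E',P')$, and apply $w_{13}$ to the first image. We find that $(E',\mu_{13})$ and $(E',\langle P'\rangle)$ are both rational points of $X_0(13)$. By the Hasse bound, $E'$ has multiplicative reduction above $2$, so $j(E')\neq0,1728$. A curve over $\Q$ with this $j$-invariant then has two distinct rational subgroups of order $13$. This gives a rational cyclic isogeny of degree $169$, contrary to \eqref{eq:isogenies}.

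Let $p=11$. The character $\psi^+$ has order dividing $11$ and is unramified outside $11$. It is thus a Dirichlet character modulo $121$. Since $3^5\equiv1\pmod{121}$, we have $\psi^+(3)=1$. This contradicts Corollary~\ref{cor:121}.

Let $p=7$. The compactified fine moduli space of elliptic curves with a symplectic isomorphism from $\Z/7\Z\oplus\mu_7$ to their $7$-torsion is, over $\Q$, the Klein quartic $x^3y+y^3z+z^3x=0$ \cite[\S4]{Elkies}. Its points of degree at most $2$ are three rational cusps and the conjugate pair $(1:\zeta_3:\zeta_3^2)$, $(1:\zeta_3^2:\zeta_3)$ \cite{Tzermias}. The curve $E'$ defines a noncuspidal $K$-point, so $K=\Q(\sqrt{-3})$. This point determines $E\simeq E'/\mu_7$. By Lemma~\ref{lem:cm}, the two conjugate curves $E_7$ account for both points. Hence $E\simeq E_7$.
\end{proof}

\section{Torsion in the compositum of \texorpdfstring{$\Z_5$}{Z5}-extensions}\label{sec:five}

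\subsection{Points of order \texorpdfstring{$25$}{25}}

A curve with a rational point of order $5$ has the Tate normal form
\[
 A_b:\ y^2+(1-b)xy-by=x^3-bx^2,\qquad \Delta=b^5(b^2-11b-1).
\]
The function $r=b-b^{-1}-11$ is a coordinate on $X_0(5)$, on which $w_5$ acts by $r\mapsto125/r$. We have
\begin{equation}\label{eq:j}
 j=\frac{(r^2+10r+5)^3}{r}=1728+\frac{(r^2+22r+125)(r^2+4r-1)^2}{r}.
\end{equation}

In this subsection we assume that the $5$-part of the torsion of $E$ grows in $\widetilde K_5/K$. Take $P$, $\psi$, $E'$ and $P'$ as in Lemma~\ref{lem:growth}(ii). By \eqref{eq:KKM}, $\psi\neq1$. Write the cyclotomic character modulo $25$ as $\chi=\omega\kappa$, with $\omega^4=\kappa^5=1$.

\begin{lemma}[Inertia above $5$]\label{lem:inertia}
At each prime $\fp\mid5$, the curve $E$ is potentially ordinary or potentially multiplicative. On the inertia group $I_\fp$, the character $\psi$ equals $1$ or $\kappa$.
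\end{lemma}
\begin{proof}
Normalize the valuation at $\fp$ by $v(5)=1$, so that $v(K^\times)\subset\frac12\Z$. Write $(E',P')$ as $(A_b,(0,0))$, and put $j=j(E')$. Suppose that $E'$ is potentially supersingular, which in characteristic $5$ means that $v(j)>0$. By \eqref{eq:j}, $0<v(r)<3$. Then $b$ is a unit, and the identity $4br=(2b-11)^2-125$ gives $v(r)\in\{1,2\}$. So $v(j)=3-v(r)\in\{1,2\}$.

The Newton polygon of $(X^2+10X+5)^3-jX$ now shows that five of its roots have valuation $v(j)/5$. At most one root therefore lies in $K$. But $j\neq0,1728$, so the subgroups $\langle P'\rangle$ and $\mu_5$ give two distinct roots in $K$. This contradiction proves the first assertion.

It follows that $I_\fp$ preserves a subgroup $C_{25}\subset E[25]$. It acts by $\chi\theta$ on this subgroup and by $\theta^{-1}$ on the quotient, where $\theta^4=1$. Modulo $5$ these characters are $1$ and $\omega$ in some order, since $E(K)[5]\neq0$. Choose $\sigma\in I_\fp$ with $\omega(\sigma)\neq1$. Then $E[25]$ is the direct sum of two eigenspaces of $\sigma$, and $\langle P\rangle$ is one of them. So $\psi$ equals $\chi\theta$ or $\theta^{-1}$ on $I_\fp$. As $\psi^5=1$, it equals $\kappa$ or $1$ there.
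\end{proof}

\begin{proposition}\label{prop:not-cyc}
The point $P$ is not defined over $K_{\cyc}$. The field $K$ is imaginary, and either $5\mid h_K$ or $5$ splits in $K$.
\end{proposition}
\begin{proof}
We first show that $\psi\neq\kappa$. Suppose that $\psi=\kappa$, and let $\fl\mid3$. Modulo $25$ we have $\omega(3)=18$ and $\kappa(3)=21$. If $|\fl|=3$, then \eqref{eq:trace} gives $a_\fl\equiv14$, which is impossible. So $3$ is inert and $a_\fl\equiv-10$. This forces nonsplit multiplicative reduction at $\fl$.

The subgroup $C=E[25]/\langle P\rangle$ of $E/\langle P\rangle$ has character $\omega$, with values in $\{\pm1,\pm7\}$. A generator of $C$ thus defines a noncuspidal $K$-point $x$ on $X=X_1(25)/\langle7\rangle$. Frobenius at $\fl$ acts by $-1$ on $C[5]$, and by $-9\equiv1$ on the toric $5$-torsion. So $C$ meets the toric part trivially. Hence $x$ reduces to a cusp given by a N\'eron $25$-gon, and these cusps are rational. The curve $X$ has genus $4$ and is not hyperelliptic \cite{JK}, and $J_1(25)(\Q)$ is finite \cite[Theorem~3.1]{DEHMZ}. This contradicts Lemma~\ref{lem:rank-zero}.

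If $P\in E(K_{\cyc})$, then $\psi$ is a power of $\kappa$. Since $\kappa$ is ramified above $5$, Lemma~\ref{lem:inertia} gives $\psi\in\{1,\kappa\}$, and both have been excluded. So $P\notin E(K_{\cyc})$, and $K$ is imaginary. If $5$ does not split, the same lemma shows that one of the nontrivial characters $\psi$ and $\psi\kappa^{-1}$ is everywhere unramified. Then $5\mid h_K$.
\end{proof}

\begin{proposition}\label{prop:25}
Row \textup{(c)} or \textup{(d)} of Theorem~\ref{thm:five} applies to $E$.
\end{proposition}
\begin{proof}
Suppose first that $E$ has CM by an order in a field $k$. A CM $j$-invariant has a real conjugate and $K$ is imaginary, so $j(E)\in\Q$. The order thus has conductor at most $3$. By Lemma~\ref{lem:inertia}, $5$ splits in $k$, so $E[5]$ is the sum of two eigenlines for the CM action.

If $k\neq K$, then $G_K$ interchanges these lines. The $K$-rational point $5P$ then has two nonzero components, so $E[5]\subset E(Kk)$. This is impossible, since a biquadratic field does not contain $\mu_5$. Thus $k=K$.

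Above $2$ the curve is semistable, hence has good reduction, and the reduction has exactly $5$ points. Its Frobenius is therefore $-1\pm i$ or $\pm2i$. Frobenius commutes with the CM action, so $K=\Q(i)$. Then $E$ has a $K$-isogeny of degree at most $2$ to a curve $A_b$ with $j=1728$. By \eqref{eq:j}, $b=\pm i$, so this curve is $E_5$. By Lemma~\ref{lem:cm}, the only $K$-rational subgroup of order $2$ in $E_5$ is the kernel of the endomorphism $1+i$. Hence $E\simeq E_5$, and row (c) applies.

Now suppose that $E$ has no CM. By Propositions~\ref{prop:coprime} and~\ref{prop:not-cyc} and the list \eqref{eq:KKM}, it suffices to exclude a point of order $125$ over $\widetilde K_5$, and points of order $2$ or $3$ over $K$.

A point of order $125$ would be stable. But the only non-CM, noncuspidal quadratic points of $X_0(125)$ are defined over the real field $\Q(\sqrt{509})$ \cite{BNP}.

A point of order $2$ generates with $P$ a group $C\simeq C_{50}$, and gives $x=(E,C)\in X_0(50)(K)$. By \cite[Table~16]{BN}, a non-CM, noncuspidal quadratic point of $X_0(50)$ either is defined over $\Q(\sqrt{-7})$ or satisfies $\bar x=w_{50}x$. Proposition~\ref{prop:not-cyc} excludes $\Q(\sqrt{-7})$. In the other case $(\bar E,\bar C)$ is a quadratic twist of $(E/C,E[50]/C)$. The subgroups of order $5$ in these two pairs have characters $1$ and $\omega$. So $\omega^2$ is trivial on $G_K$ and $K=\Q(\sqrt5)$, which is real.

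Finally, suppose that $E(K)$ has a point of order $3$. If $|\fl|\in\{2,4,7\}$, then \eqref{eq:trace-m} with $m=15$ forces $a_\fl=|\fl|+1$. By \eqref{eq:trace},
\[
 (\psi(\fl)-1)(\psi(\fl)-|\fl|)\equiv0\pmod{25}.
\]
The second factor is a unit, so $\psi(\fl)=1$. In particular, $\psi^+(2)=1$. As $\psi^+$ is a character modulo $25$ and $2$ is a primitive root, $\psi^+=1$. If $|\fl|=49$, it follows that $\psi(\fl)=1$ and $75\mid50-a_\fl$, which forces $a_\fl=50$.

So $(E,P)$ is cuspidal at $7$ in every case. The point $x_P$ lifts to a $K$-point of $X_0(75)$. At each prime above $7$ this lift reduces to one of the two cusps over $\infty\in X_0(25)$, both of which are rational. The curve $X_0(75)$ is nonhyperelliptic of genus $5$, and $J_0(75)(\Q)$ is finite \cite{OS}. This contradicts Lemma~\ref{lem:rank-zero}.
\end{proof}

\subsection{The field \texorpdfstring{$\Q(\sqrt{-47})$}{Q(sqrt(-47))}}

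Let $K=\Q(\sqrt{-47})$. It has class number $5$. The primes $2$ and $3$ split in $K$, while $5$ and $11$ are inert. Let $H$ be its Hilbert class field.

\begin{lemma}\label{lem:hilbert}
We have $H\subset\widetilde K_5$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the Galois group of the maximal abelian pro-$5$ extension of $K$ unramified outside $5$. By class field theory, $\mathcal G$ is an extension of the class group by $U=1+5(\mathcal O_K\otimes\Z_5)\simeq\Z_5^2$. The class group is generated by a prime $\mathfrak a\mid2$ with $\mathfrak a^5=(\alpha)$, where $\alpha=(9+\sqrt{-47})/2$.

If $\mathcal G$ had torsion, the extension would split. The component of $\alpha$ in $U$ would then be a fifth power, so that $\alpha^{24}\equiv1\pmod{25}$. But $\alpha^2=9\alpha-32$ gives
\[
 \alpha^3\equiv12-\alpha,\qquad\alpha^6\equiv12+10\alpha,\qquad\alpha^{24}\equiv11+20\alpha\pmod{25}.
\]
So $\mathcal G$ is torsion-free, and it equals $\Gal(\widetilde K_5/K)$.
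\end{proof}

\begin{proposition}\label{prop:47}
Over $K$, row \textup{(b)} of Theorem~\ref{thm:five} occurs, and row \textup{(a)} occurs for infinitely many $j$-invariants.
\end{proposition}
\begin{proof}
Take the cusp $0$ as the origin of $X_0(11)$. The cover $X_1(11)\to X_0(11)$ is then an isogeny with constant kernel $C_5$, \'etale over $\Z[1/11]$. Its connecting homomorphism
\[
 \partial:X_0(11)(K)\longrightarrow\operatorname{Hom}(G_K,C_5)
\]
commutes with conjugation, and its values are unramified outside $11$.

Suppose that $x\in X_0(11)(K)$ is noncuspidal and $\bar x=-x$. Conjugation inverts $\partial x$, but it acts trivially on $\F_{121}^\times/(\F_{121}^\times)^5$. So $\partial x$ is also unramified at $11$, and it factors through $\Gal(H/K)$. Represent $x$ by a pair $(E,C)$ over $K$. After a quadratic twist, the character of $C$ has odd order. It then has the same kernel as $\partial x$. By Lemma~\ref{lem:hilbert},
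\begin{equation}\label{eq:47}
 C\subset E(\widetilde K_5),\qquad\text{and}\qquad C\subset E(K)\iff\partial x=0.
\end{equation}

We construct such a point from $X_0(22)$. Put $f=\eta(\tau)^2\eta(11\tau)^2$. The forms $f(\tau)$ and $f(2\tau)$ are a basis of $S_2(\Gamma_0(22))$. Set
\[
 z=\frac{f(\tau)}{f(2\tau)}=t^{-1}-2+t-2t^2+4t^3-4t^4+5t^5+\cdots,\qquad
 y=-\frac{t\,dz/dt}{f(2\tau)}.
\]
Comparing expansions gives the equation
\[
 X_0(22):\quad y^2=(z^3+6z^2+10z+14)^2-44(z^2+2z+3).
\]
The cusp $c_1=\infty$ is the point at infinity where $y/z^3=1$. The involution $w_2$ interchanges $f(\tau)\,dt/t=-z\,dz/y$ and $2f(2\tau)\,dt/t=-2\,dz/y$. Hence $w_2(z,y)=(4/z,-8y/z^3)$, and $c_2=w_2c_1=(0,-8)$. Both $c_1$ and $c_2$ lie over $\infty\in X_0(11)$.

The function $y+z^3+6z^2+10z+8$ has a triple pole at $c_1$ and no other pole. Also,
\[
 (z^3+6z^2+10z+8)^2-y^2=-4z(3z^2+7z+8).
\]
Its divisor is therefore $c_2+\xi+\bar\xi-3c_1$, where $z(\xi)$ is a root of $3z^2+7z+8$. This quadratic has discriminant $-47$. So $\xi$ is a nonrational $K$-point, and hence not a cusp. (It is one of the exceptional points tabulated in \cite{BN}.)

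Let $x'$ be the image of $\xi$ on $X_0(11)$. Then $x'+\bar x'\sim2\infty$, so $x=w_{11}x'$ satisfies $\bar x=-x$. The curve $E$ attached to $x$ has a $K$-point of order $2$. By \eqref{eq:47} it has a point of order $22$ over $\widetilde K_5$. By \eqref{eq:KKM} it has none over $K$, so $\partial x\neq0$. Proposition~\ref{prop:coprime} places $E$ in row (b).

The curve $X_0(11)$ has five points over each of $\F_2$ and $\F_3$. So its torsion over $K$ is $X_0(11)(\Q)\simeq C_5$. Since $\bar x=-x\neq0$, the point $x$ has infinite order. By \eqref{eq:47}, each $nx$ with $5\nmid n$ gives a curve in row (a) or (b). By Faltings' theorem for $X_0(22)$, only finitely many of their $j$-invariants belong to row (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Proposition~\ref{prop:coprime} treats growth prime to $5$, and Propositions~\ref{prop:not-cyc} and~\ref{prop:25} treat the $5$-part. Lemma~\ref{lem:cm} and Proposition~\ref{prop:47} give the examples.
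\end{proof}

\section{Rational curves over fields of higher degree}\label{sec:degree}

In this section $E$ is defined over $\Q$, and $K$ is any number field, of degree $d$.

\begin{lemma}[An orbit bound]\label{lem:orbit}
Let $G\subset\GL_2(\F_q)$ have surjective determinant. If the line spanned by a vector $v\neq0$ is not $G$-stable, then $\#Gv\geq q-1$.
\end{lemma}
\begin{proof}
Let $B$ be the stabilizer of $v$, and choose $g\in G$ with $gv$ independent of $v$. Then $B\cap gBg^{-1}=1$. So $h\mapsto h^{-1}\cdot ghg^{-1}$ is an injective map from $B$ to $G\cap\SL_2(\F_q)$. Hence $\#G\geq(q-1)\#B$.
\end{proof}

We also use the following observation. Let $k\subset K$, and let $\alpha$ be a character of $G_k$ whose restriction to $G_K$ is unramified above a prime $v$ of $k$. The order of $\alpha$ on inertia at $v$ divides every ramification index of $K/k$ above $v$. Therefore
\begin{equation}\label{eq:descent}
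 \alpha^{[K:k]}\ \text{is unramified at }v.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(i)}]
Suppose first that the $q$-part grows for some $q\neq p$. Lemma~\ref{lem:growth} gives a stable point $P$ of order $q\equiv1\pmod p$, with a nontrivial unramified character $\psi$ of $p$-power order. Note that $q-1>d$.

Let $I\subset G_\Q$ be any inertia group above $q$. Then $I\cap G_K$ fixes $P$, so the $I$-orbit of $P$ has at most $d$ elements. By Lemma~\ref{lem:orbit}, $I$ preserves $\langle P\rangle$. The same holds for the normal subgroup $\mathcal N$ generated by all these $I$. The determinant is surjective on $\mathcal N$, so $\mathcal N$ does not act by scalars and preserves at most two lines.

If $\langle P\rangle$ is not $G_\Q$-stable, its stabilizer is thus $G_k$ for a quadratic field $k\subset K$, and $\mathcal N\subset G_k$. The group $G_k$ acts on the two lines by conjugate characters whose product is $\chi$. By \eqref{eq:descent}, $\chi^{d/2}$ is trivial on $I$. Then $q-1\mid d/2$, which is false.

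So $E$ has a rational $q$-isogeny. By \eqref{eq:isogenies}, $(p,q)$ is $(5,11)$, $(7,43)$ or $(11,67)$. Thus $p\in S$ and $p\nmid d$. The $p$-part of the rational isogeny character restricts to $\psi$. By \eqref{eq:descent} it is unramified everywhere, hence trivial. This contradicts $\psi\neq1$.

We turn to the $p$-part. We claim that on any elliptic curve over $\Q$, a $K$-point $Q$ of order $p$ generates a $G_\Q$-stable subgroup. For $p\in S$ this follows from Lemma~\ref{lem:orbit}. Let $p\notin S$, so that $p\geq13$. If the mod-$p$ representation is irreducible, then $[\Q(Q):\Q]\geq2(p-1)$, by the lists of degrees in \cite[\S5]{GJN}. Suppose that it has a stable line not containing $Q$. By \eqref{eq:isogenies} it is not split, so its image contains an element of order $p$. The character on the quotient is nontrivial, by Mazur's torsion theorem. So $Q$ has at least $2p$ conjugates. This proves the claim.

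Suppose that the $p$-part grows and that $\mu_p\not\subset K$. Take $P$ as in Lemma~\ref{lem:growth}(ii). Applying the claim to $pP$ and then to $P'$ shows that $\langle P\rangle$ is $G_\Q$-stable. By \eqref{eq:isogenies}, $p=5$, so $d\leq3$. Consider the character of $G_\Q$ on $\langle P\rangle$. Its prime-to-$5$ part is trivial on $G_K$, so has order at most $2$. Its $5$-part is unramified outside $5$, by \eqref{eq:descent}. A quadratic twist of $E$ therefore has a point of order $25$ over the $\Z_5$-extension of $\Q$. This contradicts \eqref{eq:KKM} and the first assertion of Theorem~\ref{thm:five}, applied over any quadratic field.

Finally, suppose that the $p$-part grows and that $\mu_p\subset K$. Then $p\notin S$ and $K=\Q(\mu_p)$. Let $Q\in E(K)$ have order $p$. By the claim and \eqref{eq:isogenies}, $p\in\{13,17,37\}$, and $G_\Q$ acts on $\langle Q\rangle$ by some $\chi^k$. Passing to the dual isogeny replaces $k$ by $1-k$, and a quadratic twist adds $(p-1)/2$. So we may assume that $1\leq k\leq(p-1)/4$. Mazur's torsion theorem, applied to the dual isogeny, excludes $k=1$.

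By \eqref{eq:trace}, $\ell^k+\ell^{1-k}$ is congruent modulo $p$ to an integer of absolute value at most $\ell+1$, for each prime $\ell\neq p$. Taking $\ell=2$ leaves
\[
 (p,k)=(13,2),\ (17,4),\ (37,3),\ (37,5).
\]
For the first three pairs, $\ell=3$ gives the residues $5$, $8$ and $-14$. For the last, $\ell=5$ gives $-11$. All four are too large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(ii)}]
By part (i), it suffices to find growth over a field of degree at most $\delta(p)$.

Let $p\notin S$ split in an imaginary quadratic field $k$ of class number one, and let $\fp\mid p$. Choose $E/\Q$ with CM by $\mathcal O_k$. The field $K=k(E[\fp])$ has degree at most $2(p-1)$. As in Lemma~\ref{lem:cm}, $K(E[\fp^\infty])/K$ is a $\Z_p$-extension.

Let $p\in S$ with $p\neq5$. There is a curve $E/\Q$ of conductor $p^2$ with CM by the ring of integers of $k=\Q(\sqrt{-p})$. Put $K=\Q(\mu_p)$, which contains $k$. The character of $G_\Q$ on $E[\sqrt{-p}]$ is unramified outside $p$, so it is trivial on $G_K$. Thus $G_K$ acts on $E[p^\infty]$ through the principal units of $\Q_p(\sqrt{-p})$. This group is isomorphic to $\Z_p^2$, so $E[p^\infty]\subset E(\M)$.

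Let $p=5$ and $K=\Q(\mu_5)$. Since $h_K=1$ and $\Z[\zeta_5,1/5]^\times\otimes\F_5$ has dimension $3$, Kummer theory shows that the group of the maximal abelian pro-$5$ extension unramified outside $5$ has three generators. Its $\Z_5$-rank is at least $3$, so this extension is $\widetilde K_5$.

The curve $A_5$ is semistable with discriminant $-5^5\cdot31$, and has $r=-31/5$. Put $E=A_5/\langle(0,0)\rangle$. By \eqref{eq:j} at $125/r$, we have $v_{31}(j(E))=-5$ and $v_5(j(E))=-1$. The composition factors of $E[5]$ are $\mu_5$ and $\Z/5\Z$, so $K(E[5])/K$ has degree dividing $5$. By Tate uniformization it is unramified above $31$ and ramified above $5$. So $E[5]$ is defined over $\widetilde K_5$ but not over $K$.
\end{proof}

\section{Further questions}

Row (d) of Theorem~\ref{thm:five} is the only undecided entry in the list of groups $E(\M)_{\tors}$ for quadratic $K$ and $p\geq5$. For each fixed $K$ it involves at most finitely many $j$-invariants. This follows from Faltings' theorem for $X_1(25)$ over the compositum of the first layers. We know no example, and we have no argument that excludes it for all $K$ at once.

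For arbitrary curves over fields of degree $d$, Banwait and Derickx \cite{BD} show that a point of prime order $q$ over an extension unramified above $q$ has $q\leq(3^{12d}+1)^{2^d}$. With Lemma~\ref{lem:growth}, this gives \eqref{eq:main} for every $p$ above that bound. Theorem~\ref{thm:large} shows that the largest exceptional prime for $d=2$ is $7$. We do not know its value for any $d\geq3$. For rational curves, the optimal degree bound remains open at the primes that are inert in all nine imaginary quadratic fields of class number one.

\begin{thebibliography}{99}\small
\bibitem{Avci} \"O. Avc{\i}, Torsion of rational elliptic curves over the $\Z_p$-extensions of quadratic fields, arXiv:2505.04149.
\bibitem{Avci2} \"O. Avc{\i}, Existence and non-existence of rational elliptic curves with prescribed torsion subgroups over quadratic fields, arXiv:2602.07723.
\bibitem{BD} B. S. Banwait, M. Derickx, Towards strong uniformity for isogenies of prime degree, arXiv:2302.08350.
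\bibitem{BNP} B. S. Banwait, F. Najman, O. Padurariu, Cyclic isogenies of elliptic curves over fixed quadratic fields, Math. Comp. 93 (2024), 841--862.
\bibitem{BBDN} J. Bosman, P. Bruin, A. Dujella, F. Najman, Ranks of elliptic curves with prescribed torsion over number fields, Int. Math. Res. Not. (2014), 2885--2923.
\bibitem{BN} P. Bruin, F. Najman, Hyperelliptic modular curves $X_0(n)$ and isogenies of elliptic curves over quadratic fields, LMS J. Comput. Math. 18 (2015), 578--602.
\bibitem{CDKN} M. Chou, H. B. Daniels, I. Krijan, F. Najman, Torsion groups of elliptic curves over the $\Z_p$-extensions of $\Q$, New York J. Math. 27 (2021), 99--123.
\bibitem{CW} J. Coates, A. Wiles, On the conjecture of Birch and Swinnerton-Dyer, Invent. Math. 39 (1977), 223--251.
\bibitem{DEHMZ} M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow, D. Zureick-Brown, Sporadic cubic torsion, Algebra Number Theory 15 (2021), 1837--1864.
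\bibitem{Elkies} N. D. Elkies, The Klein quartic in number theory, in: The Eightfold Way, MSRI Publ. 35, Cambridge Univ. Press, 1999, 51--101.
\bibitem{GJN} E. Gonz\'alez-Jim\'enez, F. Najman, Growth of torsion groups of elliptic curves upon base change, Math. Comp. 89 (2020), 1457--1485.
\bibitem{JK} D. Jeon, C. H. Kim, On the arithmetic of certain modular curves, Acta Arith. 130 (2007), 181--193.
\bibitem{Kamienny} S. Kamienny, Torsion points on elliptic curves and $q$-coefficients of modular forms, Invent. Math. 109 (1992), 221--229.
\bibitem{Kenku} M. A. Kenku, On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class, J. Number Theory 15 (1982), 199--202.
\bibitem{KM} M. A. Kenku, F. Momose, Torsion points on elliptic curves defined over quadratic fields, Nagoya Math. J. 109 (1988), 125--149.
\bibitem{Li} H. Li, Torsion groups of rational elliptic curves over $\Z_p$-extensions of quadratic fields: the $p\le5$ case, arXiv:2607.13514, version of September 2026.
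\bibitem{Mazur77} B. Mazur, Modular curves and the Eisenstein ideal, Publ. Math. IH\'ES 47 (1977), 33--186.
\bibitem{Mazur78} B. Mazur, Rational isogenies of prime degree, Invent. Math. 44 (1978), 129--162.
\bibitem{MT} B. Mazur, J. Tate, Points of order $13$ on elliptic curves, Invent. Math. 22 (1973), 41--49.
\bibitem{Mestre} J.-F. Mestre, Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques, J. Reine Angew. Math. 343 (1983), 23--35.
\bibitem{Momose} F. Momose, Isogenies of prime degree over number fields, Compositio Math. 97 (1995), 329--348.
\bibitem{OS} E. Ozman, S. Siksek, Quadratic points on modular curves, Math. Comp. 88 (2019), 2461--2484.
\bibitem{Tzermias} P. Tzermias, Low-degree points on Hurwitz--Klein curves, Trans. Amer. Math. Soc. 356 (2004), 939--951.
\bibitem{Washington} L. C. Washington, Introduction to Cyclotomic Fields, 2nd ed., Springer, 1997.
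\bibitem{XY} S. Xu, H. Yuan, Torsion growth of rational elliptic curves over $\Z_p$-extensions of quadratic fields, arXiv:2607.17303.
\end{thebibliography}
\end{document}
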